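# Clustering and small eigenvalues under hyperbolic Dehn surgery: a short variational proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfäffle and Weiß proved two theorems about hyperbolic 3-manifolds with Dehn surgery type singularities that approach a cusped manifold. The eigenvalues above 1 cluster at a rate given by the tube radius, and the eigenvalues below 1 converge. We derive both from the min–max principle, using only compactly supported test functions and no analysis at the singularity. For clustering, we cut the tube into slabs half a wavelength wide, each of which accounts for one radial eigenvalue. The proofs also give a remainder that is uniform in the energy, and an explicit rate of convergence.

## 1. Setting and results

Let $(M^\infty,g^\infty)$ be a complete hyperbolic 3-manifold of finite volume with one torus cusp. It is the union of a compact core $K$, with boundary torus $T$, and the cusp
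$$[0,\infty)\times T,\qquad dt^2+e^{-2t}h^\infty .$$

Thurston's Dehn surgery theorem describes the nearby incomplete structures in the deformation space $\operatorname{Def}(M^\infty)$ (see [Th] and [PW, §2]). Such a manifold $M$, said to have *Dehn surgery type singularities*, consists of $K$ with a hyperbolic metric $g$, glued along $r=R$ to a tube
$$(0,R]\times\mathbb R^2/\Gamma,\qquad dr^2+h_r,\qquad h_r=\sinh^2 r\,d\theta^2+\cosh^2r\,dz^2 .$$
Here $\Gamma$ is a lattice, and the tube need not be a cone tube. The gluing identifies $\mathbb R^2/\Gamma$ with $T$, so that $h_R=g|_T$.

Let $\delta\ge0$ be the least number such that $e^{-\delta}g^\infty\le g\le e^{\delta}g^\infty$ on $K$. Part of this description, and all that we use about the topology of $\operatorname{Def}(M^\infty)$, is that
$$\delta\to0\quad\text{and}\quad R\to\infty\qquad\text{as } M\to M^\infty. \tag{1}$$

The Laplacian always means the Friedrichs extension. We write $\lambda_0\le\lambda_1\le\cdots$ for its min–max values, and $N_M I$ for the number of eigenvalues of $M$ in an interval $I$, with multiplicity. The essential spectrum of $M^\infty$ is $[1,\infty)$. Below it lie finitely many eigenvalues $\lambda_0(M^\infty),\dots,\lambda_{k^\infty}(M^\infty)$.

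### Known results

The main results of [PW] are its Theorems 4.1 and 5.1.

**Theorem (Pfäffle–Weiß).**

**(A)** *For each $x>0$, the difference $N_M[1,1+x^2]-xR/\pi$ is bounded for $M\neq M^\infty$ in a neighbourhood of $M^\infty$. The bound and the neighbourhood may depend on $x$.*

**(B)** *Let $\lambda_{k^\infty}(M^\infty)<\Lambda<1$ and $\varepsilon>0$. Every $M$ close enough to $M^\infty$ has exactly $k^\infty$ positive eigenvalues below $\Lambda$, and $|\lambda_j(M)-\lambda_j(M^\infty)|<\varepsilon$ for $1\le j\le k^\infty$.*

For smooth closed fillings, (A) is due to Chavel and Dodziuk [CD], and (B) to Colbois and Courtois [CC]. Ji and Zworski [JZ] proved the analogue of (A) for surfaces. Fissmer and Hamenstädt [FH], and Liu and Vargas Pallete [LV], proved general versions of (B) for complete manifolds by controlling the mass of low-energy functions in the ends.

### What is new

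We give short proofs of the following stronger statements.

**Theorem 1.** *Every $M\ne M^\infty$ as above has discrete spectrum. There is a constant $C$, depending only on $(K,g^\infty)$, such that for all such $M$ and all $x>0$,*
$$\Big|N_M[1,1+x^2]-\frac{xR}{\pi}\Big|\le Ce^{6\delta}(1+x)^3 .$$

**Theorem 2.** *Put $\bar\lambda_j=\min(\lambda_j,1)$. If $R\ge1$, then for all $j\ge0$,*
$$|\bar\lambda_j(M)-\bar\lambda_j(M^\infty)|\le 4\delta+16e^{-R}+\frac{\pi^2}{R^2}.$$

Thus one neighbourhood serves for all $x$ in (A). The exponent 3 is optimal, by Weyl's law on a compact subdomain. I have not found these quantitative forms in the literature.

The main contribution is the simpler argument. The proof in [PW] uses:

- an $L^2$-Stokes theorem and a Green formula at the singularity;
- Sears's discreteness criterion for singular Sturm–Liouville operators;
- a chain of estimates on eigenfunctions in the tube;
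- an exhaustion lemma from [CC].

None of these is needed here. A single count of linear conditions gives discreteness, the upper bound in (A), and the bound on $N_M[0,1]$. A single cutoff, applied in the same way to $M$ and $M^\infty$, gives (B).

The individual tools are classical. Counting by subdivision goes back to Weyl and Courant, and Fourier expansion on the tori is used in [PW]. Lemma 3(b) uses the duality between the Neumann problem with weight $w$ and the Dirichlet problem with weight $1/w$; see [BJ] for such intertwinings. Inequality (7) is the standard bound for tubes and cusps; compare [DR]. Identity (8) is the IMS localization formula [CFKS, Theorem 3.2], which Magee [Ma], for example, applies to hyperbolic cusps. The last three facts are proved below.

## 2. The min–max principle

A *test function* on a Riemannian manifold $X$ is a real Lipschitz function with compact support. In particular, test functions on $M$ vanish near $r=0$. Put $q(f)=\int|df|^2$ and $\|f\|^2=\int f^2$, and define
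$$\lambda_j(X)=\inf_{\dim V=j+1}\ \max_{0\ne f\in V}\frac{q(f)}{\|f\|^2},$$
where $V$ runs over spaces of test functions.

By the min–max principle [RS, §XIII.1], these numbers list the eigenvalues of the Friedrichs Laplacian below its essential spectrum. Any remaining ones equal the bottom of the essential spectrum. In particular, the spectrum is discrete if $\lambda_j\to\infty$. Three facts follow directly from the definition.

- **(M1)** If $q(f)\ge E\|f\|^2$ for all test functions satisfying $m$ given homogeneous linear conditions, then $\lambda_m\ge E$.
- **(M2)** If $m$ nonzero test functions satisfy $q(f)\le E\|f\|^2$, and their supports overlap only in null sets, then at least $m$ of the $\lambda_j$ are at most $E$.
- **(M3)** In dimension at most 3, if two metrics agree within a factor $e^\eta$, then their Rayleigh quotients agree within a factor $e^{4\eta}$. Hence so do their $\lambda_j$, and likewise their Neumann eigenvalues. Indeed, $|df|^2$ changes by a factor at most $e^\eta$, and the volume element by a factor at most $e^{3\eta/2}$.

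We also use the crude form of Weyl's law. A fixed compact $d$-manifold, with Neumann conditions if it has a boundary, has $O(E^{d/2})$ eigenvalues below $E$ for $E\ge1$. Apply this to $(K,g^\infty)$ and $(T,h^\infty)$, and then apply (M3). We obtain $A=A_0e^{6\delta}$, with $A_0\ge1$ depending only on $(K,g^\infty)$, such that
$$
\begin{aligned}
\#\{\text{Neumann eigenvalues of }(K,g)\text{ below }E\}&\le AE^{3/2} &&(E\ge1),\\
\#\{\text{positive eigenvalues of }(T,h_R)\text{ below }s\}&\le As &&(s>0).
\end{aligned}\tag{2}
$$
The second bound extends to small $s$ because the zero eigenvalue is not counted.

## 3. Clustering

Put $w(r)=\sinh 2r$. The volume element of the tube is $w\,dr\,d\sigma$, where $d\sigma=\frac12\,d\theta\,dz$.

The following lemma says that, on any slab, one explicit number separates the first radial Dirichlet eigenvalue from the first positive radial Neumann eigenvalue.

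**Lemma 3.** *Let $0<a<b$ and $E=1+\pi^2/(b-a)^2$. All integrals are over $[a,b]$.*

*(a) Some smooth $u\neq0$ with $u(a)=u(b)=0$ satisfies $\int u'^2w\le E\int u^2w$.*

*(b) Every Lipschitz $u$ with $\int uw=0$ satisfies $\int u'^2w\ge E\int u^2w$.*

*Proof.* Let $p>0$ be smooth, and let $v\in C^1[a,b]$ vanish at both endpoints. Expanding the square and integrating by parts gives
$$\int \big((v/p)'\big)^2p^2=\int \Big(v'^2+\frac{p''}{p}\,v^2\Big). \tag{3}$$
Since $w''=4w$ and $w'^2=4w^2+4$, we have
$$\frac{p''}{p}=1-\frac1{w^2}\le1\quad\text{for }p=w^{1/2},\qquad\quad \frac{p''}{p}=1+\frac3{w^2}\ge1\quad\text{for }p=w^{-1/2}.$$

(a) In (3), take $p=w^{1/2}$ and $v=\sin\frac{\pi(r-a)}{b-a}$. Then $u=v/p$ satisfies
$$\int u'^2w\le\int(v'^2+v^2)=E\int v^2=E\int u^2w.$$

(b) The primitive $U(r)=\int_a^r uw$ vanishes at both endpoints. In (3), take $p=w^{-1/2}$ and $v=pU$. Wirtinger's inequality $\int v'^2\ge \pi^2(b-a)^{-2}\int v^2$ gives
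$$\int u^2w=\int \frac{U'^2}{w}\ \ge\ \int (v'^2+v^2)\ \ge\ E\int \frac{U^2}{w}.$$
Integration by parts and Cauchy–Schwarz now give
$$\Big(\int u^2w\Big)^2=\Big(\int u'U\Big)^2\le\int u'^2w\int\frac{U^2}{w}\le\frac1E\int u'^2w\int u^2w.\qquad\square$$

**Proof of Theorem 1.** Fix $x>0$, and put
$$E=1+x^2,\qquad \ell=\pi/x,\qquad n=\lceil xR/\pi\rceil .$$
Cut the tube into the slabs $I_k\times T$, where
$$I_k=\big(R-(k+1)\ell,\ R-k\ell\big]\cap(0,R],\qquad k=0,\dots,n-1 .$$

*Lower bound.* The first $n-1$ intervals have length $\ell$ and a positive left endpoint. On each of these slabs, Lemma 3(a) gives a radial test function with Rayleigh quotient at most $E$. By (M2),
$$\#\{j:\lambda_j(M)\le E\}\ge n-1\ge \frac{xR}\pi-1. \tag{4}$$

*Upper bound.* Let $(\phi_i)$ be a real orthonormal basis of $L^2(T,d\sigma)$ consisting of eigenfunctions of $(T,h_R)$, with eigenvalues $0=\nu_0<\nu_1\le\cdots$. For a test function $f$ on $M$, put
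$$f_i(r)=\int_Tf(r,\cdot)\,\phi_i\,d\sigma.$$
For $r\in I_k$ we have
$$\frac{\sinh r}{\sinh R}\le\frac{\cosh r}{\cosh R}\le2e^{-k\ell},$$
so $h_r\le4e^{-2k\ell}h_R$. By Parseval's identity,
$$\int_{I_k\times T}\big(|df|^2-Ef^2\big)\ \ge\ \sum_i\int_{I_k}\Big(f_i'^2+\big(\tfrac14e^{2k\ell}\nu_i-E\big)f_i^2\Big)w\,dr. \tag{5}$$

The terms with $\nu_i\ge4Ee^{-2k\ell}$ are nonnegative. For every other $i$, impose the linear condition
$$\int_{I_k}f_i\,w\,dr=0.$$
Since $I_k$ has length at most $\ell$, Lemma 3(b) makes these terms nonnegative too. On the innermost interval $(0,b]$, we apply the lemma on $[a,b]$, with $a>0$ so small that $f$ vanishes for $r\le a$. By (2), we have imposed at most $1+4AEe^{-2k\ell}$ conditions on the $k$-th slab.

Require also that $f|_K$ be orthogonal to the Neumann eigenfunctions of $(K,g)$ with eigenvalue below $E$. Then $\int_K(|df|^2-Ef^2)\ge0$. Adding up the pieces gives $q(f)\ge E\|f\|^2$.

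Since $\sum_{k\ge0}e^{-2k\ell}\le1+\frac1{2\ell}\le1+x$, the total number of conditions is at most
$$n+4AE(1+x)+AE^{3/2}\le\frac{xR}\pi+6A(1+x)^3 .$$
By (M1), this bounds the number of $\lambda_j(M)$ below $1+x^2$. As $x$ is arbitrary, the spectrum is discrete. The last expression is continuous in $x$, so taking limits from above yields
$$N_M[0,1+x^2]\le\frac{xR}\pi+6A(1+x)^3\qquad\text{for all }x\ge0. \tag{6}$$

At $x=0$ this reads $N_M[0,1]\le6A$. Together with (4) and (6), it gives
$$-1-6A\ \le\ N_M[1,1+x^2]-\frac{xR}\pi\ \le\ 6A(1+x)^3 .$$
The theorem follows with $C=7A_0$. $\square$

## 4. Small eigenvalues

**Proof of Theorem 2.** Let $X$ be either $M$ or $M^\infty$. On the tube use the coordinate $t=R-r$, and in both cases put $t=0$ on $K$. Let $X'=\{t<R/2\}$. This domain is relatively compact, and the $\lambda_j(X')$ are its Dirichlet eigenvalues.

*Step 1: the end.* On $X\setminus K$, the volume density is $\rho(t)=\sinh 2(R-t)$ or $\rho(t)=e^{-2t}$. In both cases $\rho'\le-2\rho$. Let $u$ be a test function vanishing on $K$. Integrating by parts along each $t$-line gives
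$$0\le\int(\partial_tu-u)^2\rho\,dt=\int\big((\partial_tu)^2\rho+u^2(\rho+\rho')\big)\,dt\le\int\big((\partial_tu)^2-u^2\big)\rho\,dt .$$
Hence
$$q(u)\ge\|u\|^2. \tag{7}$$

*Step 2: comparing $X$ with $X'$.* Let $\alpha=\min(\pi t/R,\ \pi/2)$. For a test function $f$ on $X$, put $v=f\cos\alpha$ and $u=f\sin\alpha$. Then $v\in H^1_0(X')$, and $u$ vanishes on $K$. By the product rule,
$$v^2+u^2=f^2,\qquad |dv|^2+|du|^2=|df|^2+f^2|d\alpha|^2. \tag{8}$$

Require $v$ to be orthogonal to the first $j$ Dirichlet eigenfunctions of $X'$. These are $j$ linear conditions on $f$. Under them, (7) and (8) give
$$q(f)+\frac{\pi^2}{R^2}\|f\|^2\ \ge\ q(v)+q(u)\ \ge\ \lambda_j(X')\|v\|^2+\|u\|^2\ \ge\ \bar\lambda_j(X')\|f\|^2 .$$
By (M1), $\lambda_j(X)\ge\bar\lambda_j(X')-\pi^2/R^2$. Also $\lambda_j(X)\le\lambda_j(X')$, because $X'\subset X$. Therefore
$$0\le\bar\lambda_j(X')-\bar\lambda_j(X)\le\frac{\pi^2}{R^2}. \tag{9}$$

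*Step 3: comparing the two truncations.* Identify $M'$ with $(M^\infty)'$ by the identity on $K$ and on $[0,R/2)\times T$. We have
$$h_{R-t}=e^{-2t}\big(a_-^2\sinh^2R\,d\theta^2+a_+^2\cosh^2R\,dz^2\big),\qquad a_\pm=\frac{1\pm e^{-2(R-t)}}{1\pm e^{-2R}} .$$
For $0\le t\le R/2$ we have $|a_\pm-1|\le e^{-R}\le\frac12$, and so $|\log a_\pm^2|\le4e^{-R}$.

The identification is therefore bi-Lipschitz, and the two metrics agree within a factor $e^\eta$, where $\eta=\delta+4e^{-R}$. The function $s\mapsto\min(e^s,1)$ is 1-Lipschitz, so (M3) gives
$$\big|\bar\lambda_j(M')-\bar\lambda_j((M^\infty)')\big|\le4\eta .$$
Combining this with (9) for $X=M$ and for $X=M^\infty$ proves the theorem. $\square$

## 5. The theorem of Pfäffle and Weiß

**Proof of (A).** This follows from Theorem 1 and (1). $\square$

**Proof of (B).** Write $k=k^\infty$, so that $\bar\lambda_{k+1}(M^\infty)=1$. By (1), on some neighbourhood of $M^\infty$ we have $R\ge1$, and the bound in Theorem 2 is less than
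$$\min\{\varepsilon,\ \Lambda-\lambda_k(M^\infty),\ 1-\Lambda\}.$$
On that neighbourhood, $\lambda_k(M)<\Lambda<\lambda_{k+1}(M)$, and $|\lambda_j(M)-\lambda_j(M^\infty)|<\varepsilon$ for $j\le k$.

It remains to check that $0=\lambda_0(M)<\lambda_1(M)$. For small $s>0$, let $\chi_s$ equal $0$ for $r\le s^2$, equal $1$ for $r\ge s$ and on $K$, and be affine in $\log r$ in between. Since $w(r)=O(r)$ near $0$,
$$q(\chi_s)=O(1/|\log s|),\qquad \|\chi_s\|^2\to\operatorname{vol}M\qquad (s\to0).$$
Thus $\lambda_0(M)=0$, and by discreteness this is an eigenvalue. Its eigenfunctions satisfy $df=0$ on the connected manifold $M$, so it is simple. $\square$

**Other formulations.** The area of $(T,h_R)$ equals $\frac12\sinh(2R)\operatorname{area}(\mathbb R^2/\Gamma)$, and it tends to the area of $(T,h^\infty)$. So, near $M^\infty$,
$$R=\frac12\log\frac1{\operatorname{area}(\mathbb R^2/\Gamma)}+O(1).$$
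The same formula holds for any choice of bounding torus whose area stays between positive constants, such as the boundary of the $\mu$-thick part for fixed $\mu$. Hence (A) does not depend on that choice. On a fixed neighbourhood of $M^\infty$, Theorem 1 becomes
$$N_M[1,1+x^2]=\frac{x}{2\pi}\log\frac1{\operatorname{area}(\mathbb R^2/\Gamma)}+O\big((1+x)^3\big).$$

Finally, by Thurston's theorem, neighbourhoods of $M^\infty$ correspond to neighbourhoods of $\infty$ in the space of generalized Dehn surgery coefficients. So (A) and (B) may equally be stated in those coefficients.
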